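# Testing Thresholds between High-Dimensional Geometries via Polynomial Expansions of Edge Probabilities

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when two high-dimensional random geometric graphs can be distinguished *from each other*. Both have $n$ vertices and edge density $p\ge 1/n$. Each latent space is a sphere, or a torus with a coordinatewise distance such as $L_q$ for fixed $q<\infty$. For all polynomial dimensions $d\ge n^{\varepsilon}\cdot np$, we show that the two graphs are close in total variation when the signed cumulants of finitely many small patterns are close, and that a bounded-degree polynomial distinguishes them when these are far apart. This range reaches almost to the spectral threshold $np$, far below the dimension at which the graphs become Erdős–Rényi.

Put $\lambda=np\log(2/p)$. We deduce that the $L_q$-torus can be told apart from every sphere when $d\ll\lambda^2$, and cannot when $d\gg\lambda^2$. The torus with chordal distance is indistinguishable from a sphere in the whole range. Every threshold $\lambda^{\ell/(\ell-2)}$ with $\ell\ge3$ occurs for some pair of geometries. The proofs rest on a structure theorem: the graph can be generated edge by edge, without latent positions, using probabilities $(1+o(1))p$ given by bounded-degree polynomials of the earlier edges.

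## 1 Introduction

A random geometric graph (RGG) places $n$ vertices at independent uniform points of a latent space and joins the close pairs. The connection threshold is chosen so that each pair is an edge with probability $p$. Most work on the high-dimensional case asks at which dimension $d$ the graph becomes indistinguishable from $G(n,p)$.

Write $\lambda=np\log(2/p)$. On the sphere the answer is $d\asymp\lambda^3$. Bubeck, Ding, Eldan and Rácz [8] proved this for constant $p$. After progress in [7, 11, 14, 15], Du, Mao, Sun, Wu and Xu [12] proved it for all polynomial average degrees.

Bangachev and Bresler [3] showed that the torus with $L_\infty$-distance behaves differently. Baguley, Göbel, Pappik and Schiller [1] then studied $L_q$-distances for fixed $q<\infty$, using Edgeworth expansions for cycles and chains. They found the same signed triangle threshold and the same spectral threshold $d\approx np$ as on the sphere. They concluded that the differences between the models come from the metric and not from the space.

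These results say when *some* geometry is visible. They leave open *which* geometry is visible. Do the torus and the sphere only share their thresholds, or do they produce the same graph? More generally, we consider the problem
$$H_0:\ G\text{ comes from one geometry}\qquad\text{vs.}\qquad H_1:\ G\text{ comes from another}.$$
For $d\ll\lambda^3$, both laws are far from $G(n,p)$. Known results in this regime include estimation of the dimension of a dense spherical RGG [8], low-degree bounds [4], and a coupling that sandwiches the spherical RGG between two Erdős–Rényi graphs [5]. For Gaussian Wishart matrices, Chételat and Wells [9] found infinitely many phases between $d=n$ and $d=n^3$. We know of no earlier solution of the testing problem above.

### 1.1 Our Results

A *kernel* is an even Lipschitz function $k$ on $\mathbb R/\mathbb Z$ with $\int k=0$ and $\int k^2=1$, whose level sets have measure zero. Kernels do not depend on $n$. For independent uniform positions, define
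$$X_{uv}=\frac1{\sqrt d}\sum_{i=1}^d k(\theta_{ui}-\theta_{vi})\quad\text{on }\mathbb T^d,\qquad\qquad X_{uv}=\sqrt d\,\langle x_u,x_v\rangle\quad\text{on }\mathbb S^{d-1}.$$
The RGG has edge indicators $G_e=\mathbb 1(X_e\ge\tau)$, where $\mathbb P(X_e\ge\tau)=p$.

The $L_q$ model of [1] is obtained by centering and normalizing $-|x|_C^q$, where $|\cdot|_C$ is the distance on the circle. The kernel $\sqrt2\cos2\pi x$ gives the *chordal torus*, which is $(\mathbb S^1)^d$ with the Euclidean distance of $\mathbb R^{2d}$.

Unless stated otherwise, we fix $\varepsilon>0$ and assume
$$1/n\le p\le1-\varepsilon,\qquad n^{\varepsilon}\cdot np\le d\le n^{O(1)}.\tag{1}$$

**Testing between any two geometries.** Let $\sigma^2=p(1-p)$ and $\bar G_e=(G_e-p)/\sigma$. We identify a pattern $H$ with its edge set and write $\mathsf v(H)$ for its number of vertices. Its *signed cumulant* $w(H)$ is the joint cumulant of $(\bar G_e)_{e\in H}$. For a cycle, this is the normalized expected signed weight.

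**Theorem 1.1.** *Fix $L$ large enough in terms of $\varepsilon$. Let each of $G$ and $\tilde G$ be $G(n,p)$, or a toroidal or spherical RGG of density $p$ satisfying (1). Their dimensions may differ. Put*
$$\Delta=\max_{H:\ |H|\le L}\ n^{\mathsf v(H)/2}\,|w(H)-\tilde w(H)|.$$
*Then $\mathrm{TV}(G,\tilde G)=O(\Delta+1/n)$. If $\Delta\to\infty$, a polynomial of degree at most $L$ in the edge indicators distinguishes $G$ from $\tilde G$ with probability $1-o(1)$.*

So there is no gap between the statistical and the computational threshold. Against $G(n,p)$, the sphere and every $L_q$-torus have $\Delta=\Theta(\sqrt{\lambda^3/d})$. The detection threshold $\lambda^3$ is therefore the first case of the theorem. Our interest is in what happens below it.

**Tight thresholds.** A pair of models has *threshold* $d^*$ if, within the range (1), their total variation distance tends to $1$ for $d\ll d^*$ and to $0$ for $d\gg d^*$. Let $\Phi$ and $\phi$ be the standard Gaussian distribution function and density.

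**Theorem 1.2.**

*(a) The RGGs on the chordal torus $\mathbb T^d$ and on $\mathbb S^{2d-1}$ have total variation distance $o(1)$ throughout (1). In contrast, for fixed $p\ne\Phi(\pm1)$ and $1\ll d\ll n$, their distance tends to $1$.*

*(b) Fix $1\le q<\infty$. If $d\gg\lambda^2$, the $L_q$ model on $\mathbb T^d$ has distance $o(1)$ from the RGG on a sphere of dimension $\Theta(d)$. If $d\ll\lambda^2$, its distance from every spherical RGG satisfying (1) tends to $1$.*

*(c) For every integer $\ell\ge3$, some pair of kernels on $\mathbb T^d$ has threshold $\lambda^{\ell/(\ell-2)}$. For fixed $p$ nothing else occurs: two kernels either have such a threshold, or have distance $o(1)$ throughout (1).*

Part (a) confirms the conclusion of [1] in total variation: with the same metric, the two spaces give the same graph. The exponents in (c) are those of the Wishart phases in [9].

**Generating the graph without its geometry.** Both theorems follow from a description of the whole law.

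**Theorem 1.3.** *For every $A>0$ there is $D=D(\varepsilon,A)$ such that the following holds. Order the vertex pairs arbitrarily. For each pair $e$ there is a polynomial $s_e$, of degree at most $D$ in the earlier pairs, with this property. Insert the pairs one at a time, each with probability $p+\sigma s_e$ truncated to the interval $p\pm\sigma^2n^{-\varepsilon/4}$. The resulting graph is within $O(n^{-A})$ of the RGG in total variation.*

The polynomials are explicit in finitely many numbers $w(H)$. Given these numbers, the likelihood of a typical RGG can be computed in polynomial time up to a factor $1+o(1)$. Using the same uniform variables for three graphs also sandwiches the RGG between $G(n,p(1\pm n^{-\varepsilon/4}))$, which extends the phenomenon of [5] to tori.

### 1.2 Discussion and Outlook

Along the way we expand the signed weight of every fixed pattern to all orders (Proposition 5.1), a direction proposed in [1]. Two restrictions remain. The kernel is fixed, so $L_\infty$ and growing $q$ are not covered. We also need the factor $n^\varepsilon$ in (1), because our expansions have bounded order. It would be interesting to know what happens at $d\asymp\lambda$.

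## 2 Technical Overview

### 2.1 Main Theorem—Conditional Edge Probabilities Have Low Degree

As in [1], we first add negligible Gaussian noise to $X$ (Section 3.1). For the resulting graph we prove the following.

**Theorem 2.1 (Main theorem).** *For every $A$ there is $D=D(\varepsilon,A)$ such that, for every pair $e$ and every set $\mathcal R\not\ni e$ of pairs, $\mathbb E[\bar G_e\mid (G_f)_{f\in\mathcal R}]$ is within $O(n^{-A})$ in $L^2$ of a polynomial of degree at most $D$ in $(G_f)_{f\in\mathcal R}$.*

The best polynomial is determined by moments of bounded order. The chain rule for relative entropy, which also underlies [7, 12, 15], then turns a comparison of moments into a comparison of laws.

### 2.2 Expanding in $\binom n2$ Variables

The vector $X$ has far more entries than summands, so a classical Edgeworth expansion of its density is not available. We use a Stein-type cumulant expansion instead, in the spirit of [6, 16]. Its terms involve high derivatives of the test function, which here is discontinuous.

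We remove the derivatives by integrating by parts in the latent positions. This is the principle of Malliavin calculus. For sums of independent variables it appears in [2] and, combined with a cumulant expansion, in [10]. Two devices make it work down to the spectral threshold:

- We invert the Jacobian only approximately, and correct each error using a fresh block of coordinates.
- We control only the pairs near or above the threshold. They form a graph of degree about $np$, so each correction gains a factor of about $\sqrt{np/d}$.

### 2.3 From Distances to Edges

A rewriting procedure relates derivatives in $X_e$ to discrete derivatives in $G_e$. It shows that the low-degree moments of a graph function are determined by its expected discrete derivatives. In the basis of Wick products, this relation is close to the identity. Inverting it proves Theorem 2.1. A vertex count in the resulting series gives Theorem 1.1 with no logarithmic loss.

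## 3 Preliminaries

Constants may depend on the kernels, on the exponents in (1), and on all fixed orders, degrees and pattern sizes. The notation $\tilde O$ also hides powers of $\log n$. Norms of arrays are Euclidean, $\|\cdot\|_2$ is the $L^2(\mathbb P)$ norm, and $\mathrm{He}_j$ is the $j$-th Hermite polynomial. Put
$$\eta=\sqrt{np/d},\qquad\text{so that}\qquad d^{-1/2}\le\eta\le n^{-\varepsilon/2}.$$

A *multigraph* $\beta$ is a multiset of vertex pairs, also used as a multi-index. It has $|\beta|$ pairs counted with multiplicity, $\mathsf e(\beta)$ distinct pairs and $\mathsf v(\beta)$ vertices. It is *2-connected* if, whenever it is split into two nonempty multisets, these share at least two vertices. If $\beta$ is 2-connected and $|\beta|\ge2$, all its degrees are at least two, so $\mathsf v(\beta)\le|\beta|$. For connected $\Gamma$ and nonempty $H\subseteq\Gamma$,
$$\mathsf e(\Gamma)-\mathsf e(H)\ge\mathsf v(\Gamma)-\mathsf v(H).\tag{2}$$
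We write $\kappa(\beta)$ and $w(\beta)$ for the joint cumulants of $(X_e)_{e\in\beta}$ and $(\bar G_e)_{e\in\beta}$.

**Observation 3.1.** *Two families of entries of $X$ that share at most one vertex are independent. Hence the entries on a forest are independent, and $\kappa(\beta)=w(\beta)=0$ unless $\beta$ is 2-connected.*

Indeed, the symmetries of the space act transitively, so the position of the shared vertex affects neither law.

### 3.1 Adding Gaussian Noise

Let $\delta=n^{-a}\le1/d$ for a large constant $a$. Replace $X$ by $\sqrt{1-\delta^2}X+\delta Z$, with $Z$ an independent standard Gaussian vector, and recalibrate $\tau$. From now on all symbols refer to this model. Remark 5.2 removes the noise. Given the positions, $X$ has a Gaussian density, so $\mathbb E[F]=\mathbb E[F(X)]$ is defined for every tempered distribution $F$.

Each $X_e$ is sub-Gaussian, and $\mathbb P(X_e\ge x)=(1+o(1))(1-\Phi(x))$ for $x=O(\sqrt{\log n})$. On the torus this is Cramér's theorem [17, Ch. VIII]. On the sphere it follows from the density, which is proportional to $(1-x^2/d)^{(d-3)/2}$. Therefore
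$$\tau=O(\sqrt{\log (2/p)}),\qquad\phi(\tau)=\Theta\big(p\sqrt{\log(2/p)}\big),\qquad\mathbb P(X_e\ge\tau-1/\log n)\le2p.\tag{3}$$

### 3.2 Angles, Radii and the Cumulant Expansion

On the sphere, write the coordinates $2i-1$ and $2i$ of $x_u$ in polar form, with radius $r_{ui}/\sqrt d$ and angle $2\pi\theta_{ui}$. If $d$ is odd, count the last coordinate among the radii. On the torus put $r_{ui}=1$. In both cases the angles are independent and uniform given the radii, and
$$X_{uv}=y_{uv}+d^{-1/2}\sum_i r_{ui}r_{vi}\,k(\theta_{ui}-\theta_{vi}).\tag{4}$$
Here $y$ does not depend on the angles. In (4), $k$ absorbs the factor $\sqrt{1-\delta^2}$, and on the sphere it is a multiple of $\cos2\pi x$.

Call a random array *partial* if it depends only on the radii and on the angles $\theta_{ui}$ with $i$ in a deterministic set containing at most two thirds of the indices.

**Lemma 3.2.** *For bounded $|\beta|$ we have $\kappa(\beta)=O(d^{1-|\beta|/2})$. For fixed $M\ge3$, every pair $e$ and every tempered distribution $F$,*
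$$\mathbb E[X_eF-\partial_eF]=\sum_{2\le|\alpha|<M}\frac{\kappa(e+\alpha)}{\alpha!}\,\mathbb E[\partial_\alpha F]+\sum_{|\alpha|=M}\mathbb E[R_\alpha\,\partial_\alpha F].$$
*The array $R$ is a sum of $O(1)$ partial arrays. Their entries are $O(d^{(1-M)/2})$ and vanish unless $e+\alpha$ is connected.*

The proof is deferred to Appendix A.

### 3.3 Wick Products

For a function $F$ of the graph, let $\nabla_eF=\sigma(F|_{G_e=1}-F|_{G_e=0})$. For a set $S$ of pairs, let $\nabla_S$, $G_S$ and $\bar G_S$ denote products over $S$. The *Wick product* is
$$W_S=\sum_{U\subseteq S}\bar G_{S\setminus U}\sum_{\pi\text{ partition of }U}\ \prod_{H\in\pi}(-w(H)).$$
These polynomials form a basis and satisfy $\mathbb E[\nabla_TW_S]=\mathbb 1(S=T)$. We use the diagram formula [13]:
$$\mathbb E[W_{S_1}\cdots W_{S_r}]=\sum_\pi\prod_{\beta\in\pi}w(\beta).\tag{5}$$
Here $\pi$ runs over the partitions of the disjoint union of the $S_i$ in which no block lies inside a single $S_i$.

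## 4 Integrating by Parts along a Sparse Set of Pairs

### 4.1 Our Result

Let $E_0$ be a set of $O(1)$ pairs. Call a measurable function $F$ of polynomial growth *admissible* if $\partial_eF=0$ on $\{x_e<\tau\}$ for every $e\notin E_0$. Functions of the graph are admissible. Define the *mask*
$$\mathcal M(x)=E_0\cup\{e:x_e\ge\tau-1/\log n\},\qquad\mathcal M=\mathcal M(X).$$

**Proposition 4.1.** *Fix $m$. Let $R$ be partial, with deterministic bounds $|R_\alpha|\le c_\alpha\le n^{O(1)}$. For every admissible $F$,*
$$\Big|\sum_{|\alpha|=m}\mathbb E[R_\alpha\,\partial_\alpha F]\Big|\le\tilde O\bigg(\Big(\sum_\alpha c_\alpha^2\,\mathbb P(\operatorname{supp}\alpha\subseteq\mathcal M)\Big)^{1/2}+n^{-\omega(1)}\bigg)\|F\|_2.$$

### 4.2 Proving Proposition 4.1

By mollifying, we may assume that $F$ is smooth and that $\partial_eF$ vanishes for $x_e<\tau-1/(2\log n)$ when $e\notin E_0$. Let $\chi_e(x)$ be a smooth function of $x_e$ that equals $1$ above this level and $0$ below $\tau-1/\log n$, with derivatives $\tilde O(1)$. For $e\in E_0$ put $\chi_e=1$.

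Let $K$ be a large constant. Split the indices $i$ not used by $R$ into $K+m$ blocks of size $\Theta(d)$. With probability $1-n^{-\omega(1)}$, all $r_{ui}\le\log n$ and $\sum_{i\in I}r_{ui}r_{vi}=\Omega(d)$ for all blocks $I$ and all $u,v$. On the sphere, this follows by writing $x_u$ as a normalized Gaussian vector.

We restrict to such radii. The discarded part is $n^{-\omega(1)}\|F\|_2$, because Gaussian integration by parts in $Z$ removes $m$ derivatives at the cost of a factor $O((n^2/\delta)^m)$.

**Vector fields.** Choose a smooth function $h$ on the circle with $\int h=0$ and $\int hk'=1$. For a block $I$ and $e=\{u,v\}$ with $u<v$, define
$$\mathcal U_e=\frac{\sqrt d}{\sum_{i\in I}r_{ui}r_{vi}}\sum_{i\in I}h(\theta_{ui}-\theta_{vi})\frac{\partial}{\partial\theta_{ui}},\qquad\mathcal U_eX_f=\mathbb 1(e=f)+\mathcal E_{ef}.$$
By (4), $\mathcal E_{ef}$ has mean zero given the radii, and it vanishes unless $u\in f$. Let $\mathrm D$ denote the derivative in the angles of $I$.

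**Claim 4.2.** *With probability $1-n^{-\omega(1)}$, the restriction of $\mathcal E$ to $\mathcal M\times\mathcal M$ has operator norm $\tilde O(\eta)$. Moreover, for all $b$ supported on $\mathcal M$, each of $\sum b_e\mathcal U_e$, $\sum b_e\mathrm D\mathcal U_e$ and $\sum b_e\mathrm DX_e$ has norm $\tilde O(\|b\|)$.*

*Proof.* The entries on a star are independent. By (3), we may therefore assume that $\mathcal M$ has maximum degree at most $s=np\log^2n$.

Fix a vertex $u$. Consider sums
$$Y_i=\sum_{v\ne u}b_v\,\omega_{vi}\,g(\theta_{ui}-\theta_{vi}),$$
where $\|b\|=1$, $g\in\{h,h',k'\}$, and the weights $\omega_{vi}=\tilde O(1)$ depend only on the radii. Given the radii, these sums are independent over $i$ and sub-Gaussian with parameter $\tilde O(1)$.

For two such sums, apply Bernstein's inequality and a union bound over a net of size $n^{O(s)}$, as in the usual proof of the restricted isometry property [18]. With probability $1-n^{-\omega(1)}$ we get
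$$d^{-1}\sum_{i\in I}\big(Y_iY_i'-\mathbb E[Y_iY_i']\big)=\tilde O(\sqrt{s/d})=\tilde O(\eta)$$
simultaneously for all $s$-sparse unit vectors $b,b'$.

The bilinear form of $\mathcal E$ is a sum over $u$ of such centered forms. The three squared norms are sums over $u$ of the corresponding uncentered forms. The only exception is the off-diagonal part of $\sum b_e\mathrm D\mathcal U_e$, whose squared entries directly sum to $O(\|b\|^2)$. Every pair lies in two stars, so the claim follows. ∎

**One step.** A *field of order $j$* is a smooth array $V_\alpha(x)$, indexed by $j$-tuples of pairs. It may depend on the radii and on the angles used so far. We require that $\partial_\beta V_\alpha(x)=0$ unless all pairs in $\alpha$ and $\beta$ lie in $\mathcal M(x)$. Put
$$\|V\|_{(t)}^2=\sum_{|\beta|\le t}\mathbb E\|\partial_\beta V(X)\|^2.$$

We start from $V_\alpha=R_\alpha\prod_{e\in\alpha}\chi_e$, choosing one ordering of each $\alpha$. Replacing $R$ by $V$ does not change the sum to be bounded. For fixed $t$, the norm $\|V\|_{(t)}$ is at most the factor in front of $\|F\|_2$ in the proposition.

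Take an unused block and integrate by parts along $\sum_eV_{e\alpha}(X)\,\mathcal U_e$. This gives
$$\sum_{e,\alpha}\mathbb E[V_{e\alpha}\,\partial_e\partial_\alpha F]=\sum_\alpha\mathbb E[V'_\alpha\,\partial_\alpha F]+\sum_{f,\alpha}\mathbb E[V''_{f\alpha}\,\partial_f\partial_\alpha F],$$
where
$$V'_\alpha=-\sum_e(\operatorname{div}\mathcal U_e)V_{e\alpha}-\sum_{e,f}(\mathcal U_eX_f)\,\partial_fV_{e\alpha},\qquad V''_{f\alpha}=-\chi_f\sum_e\mathcal E_{ef}V_{e\alpha}.$$
Both are again fields. We claim that
$$\|V'\|_{(t)}\le\tilde O(\|V\|_{(t+1)})+n^{-\omega(1)},\qquad\|V''\|_{(t)}\le\tilde O(\eta\,\|V\|_{(t)})+n^{-\omega(1)}.\tag{6}$$

All fields and their derivatives are bounded by $n^{O(1)}$, so the event on which Claim 4.2 fails contributes $n^{-\omega(1)}$. The second bound in (6) now follows from Claim 4.2 and the product rule.

For the first bound, note that $\partial_\beta V'_\alpha(X)=-\operatorname{div}\xi$, where $\xi=\sum_e\partial_\beta V_{e\alpha}(X)\,\mathcal U_e$. By Parseval's identity, every Lipschitz vector field on a torus satisfies $\mathbb E(\operatorname{div}\xi)^2\le\mathbb E\|\mathrm D\xi\|^2$. Here
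$$\mathrm D\xi=\sum_e\partial_\beta V_{e\alpha}\,\mathrm D\mathcal U_e+\sum_{e,f}\partial_f\partial_\beta V_{e\alpha}\ \mathcal U_e\otimes\mathrm DX_f.$$
Only $e,f\in\mathcal M$ contribute, so Claim 4.2 bounds both terms. This proves (6).

**Putting everything together.** Repeat the step on both new fields, with a new block each time. After at most $K+m$ steps, every branch has either reached order zero or gained a factor $\tilde O(\eta^K)$. In the first case, apply Cauchy–Schwarz. In the second, first integrate by parts in $Z$. For large $K$, the gain $\eta^K$ outweighs the loss $(n^2/\delta)^m$. ∎

## 5 Bounding the Signed Cumulants of All Patterns

Consider a family $\beta_1,\dots,\beta_r$ of multigraphs supported in $H$. Its *cost* is $\sum_i(|\beta_i|-2)$. It *links* $H$ if $H$ cannot be split into two nonempty parts with each $\beta_i$ supported in one part.

A linking family can be ordered so that each member after the first shares a pair with an earlier one. Hence
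$$\mathsf v(H)-2\le\sum_i(\mathsf v(\beta_i)-2),\qquad\mathsf e(H)-1\le\sum_i(\mathsf e(\beta_i)-1).\tag{7}$$
Put $a_0(t)=1-\Phi(t)$, and $a_j(t)=\mathrm{He}_{j-1}(t)\phi(t)$ for $j\ge1$.

**Proposition 5.1.** *Fix a pattern $H$ and an integer $J$. Uniformly in $t$,*
$$\mathbb P(X_e\ge t\ \ \forall e\in H)=\sum_{r\ge0}\frac1{r!}\sum_{\beta_1,\dots,\beta_r}\ \prod_{i=1}^r\frac{\kappa(\beta_i)}{\beta_i!}\prod_{e\in H}a_{\beta_1(e)+\dots+\beta_r(e)}(t)+\tilde O(d^{-J/2}).$$
*The sum runs over families of cost less than $J$ with all $|\beta_i|\ge3$. If $|H|\ge2$, then $\sigma^{|H|}w(H)$ is given by the same expression at $t=\tau$, restricted to the families that link $H$.*

*Proof.* Let $C(\xi)$ be the characteristic function of $(X_e)_{e\in H}$. Let $K_M$ be the Taylor polynomial of $\log C$ of a large fixed degree $M$.

Suppose first that $\|\xi\|\le d^{1/10}$. Lemma 3.2 with $F=e^{i\langle\xi,x\rangle}$ gives $\partial_eC=C\,\partial_eK_M+O(d^{1/2-2M/5})$. In this range $K_M=-\|\xi\|^2/2+o(1)$. Solving the differential equation along rays therefore gives $C=e^{K_M}+O(d^{1-2M/5})$.

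For larger $\xi$, Proposition 4.1 with $E_0=H$ gives $C(\xi)=\tilde O(\|\xi\|^{-m})$ for every fixed $m$.

Expand $\exp(K_M+\|\xi\|^2/2)$ up to cost $J$ and invert the Fourier transform. We obtain the Edgeworth series of the density, with uniform error $O(d^{-J/2})$. The mass outside $[-\log n,\log n]^H$ is $n^{-\omega(1)}$. Integrating, and using $\int_t^\infty\mathrm{He}_j\,\phi=a_j(t)$, gives the first statement.

The series factorizes over the parts into which a family splits $H$. The second statement thus follows from the relation between moments and cumulants. ∎

**Remark 5.2 (Removing the noise).** The proof shows that the smoothed $X_e$ has bounded density. So smoothing at a fixed threshold changes $G_e$ with probability $\tilde O(\delta)$, and so does recalibrating the threshold. The law of the graph changes by $\tilde O(n^2\delta)$, and $\Delta$ changes by $\tilde O(n^L\delta)$. The degrees $D$ and $L$ below do not depend on $a$. We may therefore choose $a$ last, and it suffices to prove Theorems 1.1–1.3 with noise.

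Define $c(\beta)=\max\{\mathsf v(\beta)-2,\ (\mathsf e(\beta)-1)/2\}$.

**Lemma 5.3.** *For bounded $|\beta|$, we have $w(\beta)=\tilde O\big(p^{\mathsf e(\beta)-|\beta|/2}\,d^{-c(\beta)/2}\big)$.*

*Proof.* The case $\mathsf e(\beta)=1$ is a bound on the cumulants of a Bernoulli variable, so assume $\mathsf e(\beta)\ge2$.

If $\beta$ has no repeated pairs, apply Proposition 5.1 with large $J$. By (3), $a_j(\tau)=\tilde O(p)$. By (7) and Observation 3.1, every linking family that contributes has cost at least $c(\beta)$. The bound follows.

For general $\beta$, use $G_e^2=G_e$. It shows that $\sigma^{|\beta|}w(\beta)$ is a universal polynomial in the joint cumulants of $(G_e)_{e\in H}$ for sets $H\subseteq\operatorname{supp}\beta$. These cumulants are $p$ if $|H|=1$, and $\sigma^{|H|}w(H)$ otherwise.

In every monomial of this polynomial, the sets $H$ link $\operatorname{supp}\beta$. To see this, fix a split and set all cumulants that cross it to zero. The moments then factorize, so the polynomial vanishes identically. The bound now follows from the previous case and (7). ∎

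Let $B_{S,T}=\mathbb E[W_SW_T]$, and let $B_{j,m}$ be the submatrix with $|S|=j$ and $|T|=m$. Call a block in (5) *trivial* if it consists of two copies of one pair. Its cumulant is $1$.

**Lemma 5.4.** *For fixed $j,m$, the matrix $B_{j,m}-\mathbb 1(j=m)I$ has operator norm $\tilde O(\eta^{\max\{1,|j-m|/2\}})$.*

*Proof.* The partitions with only trivial blocks give the identity. Fix the isomorphism type of any other contributing triple $(S,T,\pi)$, and put $c=\sum_{\beta\in\pi}c(\beta)$. Then $c\ge\max\{1,|j-m|/2\}$. By Lemma 5.3, the corresponding entries are $\tilde O(p^{|S\triangle T|/2}d^{-c/2})$.

Let $u$ be the number of vertices that lie in exactly one of $S$ and $T$. Every block has at least two vertices that lie in both, so $u\le c$. Each of the $u$ vertices has degree at least two in $S\triangle T$, so $u\le|S\triangle T|$. By the Schur test, this type contributes a matrix of norm $\tilde O((np)^{u/2}d^{-c/2})=\tilde O(\eta^c)$. ∎

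## 6 Approximating Conditional Edge Probabilities

### 6.1 Our Result

For a function $F$ of the graph, put $T_S(F)=\mathbb E[\nabla_SF]$ and $T_m=(T_S)_{|S|=m}$.

**Proposition 6.1.** *Suppose that $\|F\|_2\le1$ and $\|F\|_\infty\le n^{O(1)}$. For fixed $m$, $M$ and $|S|$:*

*(i) $\|T_m(F)\|=\tilde O(1)$.*

*(ii) If $T_j(F)=0$ for all $j<M$, then $\mathbb E[G_SF]=\tilde O(\eta^{(M-|S|)/2})$.*

We first show that this implies the main theorem.

*Proof of Theorem 2.1.* Let $q$ be the conditional expectation. Let $s$ be its projection onto the span of the $W_S$ with $S\subseteq\mathcal R$ and $|S|\le D$. Put $F=q-s$. Then $\|F\|_2\le1$, and $\|F\|_\infty\le n^{O(1)}$ by Lemma 5.4.

By (i) and Lemma 5.4, the function $F-\sum_{|U|<M}T_U(F)W_U$ has $L^2$ norm $\tilde O(1)$. Its arrays $T_j$ vanish for $j<M$, so (ii) applies to it. For any $A'$ and large enough $M$, this gives
$$\mathbb E[W_SF]=\sum_{|U|<M}B_{S,U}\,T_U(F)+O(n^{-A'})\qquad\text{for all }|S|\le D.\tag{8}$$

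If $S\subseteq\mathcal R$, the left side vanishes. Otherwise $T_S(F)=0$. By Lemma 5.4, for $j\le D$ we therefore have
$$\|T_j\|\le\sum_{m<M}\tilde O\big(\eta^{\max\{1,|j-m|/2\}}\big)\|T_m\|+\eta^D.$$
Let $\Theta=\max_{m<M}\eta^{-(D-m)_+/4}\|T_m\|$. The last inequality and (i) give $\Theta\le\tilde O(1)+\tilde O(\sqrt\eta)\,\Theta$. Thus $\Theta=\tilde O(1)$.

Finally, $\|F\|_2^2=\mathbb E[qF]=\mathbb E[\bar G_eF]$. By (8) with $S=\{e\}$, this is $\tilde O(\eta^{(D-1)/4})$. Since $\eta\le n^{-\varepsilon/2}$, the theorem follows. ∎

### 6.2 Proving Proposition 6.1

**States.** A *state* is a pair $\mathbf g=(g^0,g^1)$ of distributions on $\mathbb R$. An assignment of a state $\mathbf g_e$ to every vertex pair has the *value*
$$\sum_{z\in\{0,1\}^{\binom n2}}F(z)\ \mathbb E\Big[\prod_eg_e^{z_e}(X_e)\Big].$$
We use the states
$$\mathbf n=(\mathbb 1_{x<\tau},\mathbb 1_{x\ge\tau}),\qquad\mathbf d=\partial\mathbf n,\qquad\mathbf t=\phi(\tau)\,(-1,1),\qquad\mathbf m=(0,\mathbb 1_{x\ge\tau}).$$
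A pair is in state $\mathbf n$ unless specified otherwise.

Put $\gamma=\phi(\tau)/\sigma$, which is $\sqrt p$ up to logarithmic factors. Placing $\mathbf m$ on $S$ gives the value $\mathbb E[G_SF]$, and placing $\mathbf t$ on $S$ gives $\gamma^{|S|}T_S$. Define $\Lambda_S$ so that placing $\mathbf d$ on $S$ gives $\gamma^{|S|}\Lambda_S$. This last value is $\mathbb E[\partial_SF]$, with $F$ viewed as a function of $X$.

For $E_0=\emptyset$, Proposition 5.1 shows that $\mathbb P(S\subseteq\mathcal M)=\tilde O(p^{|S|})$. Proposition 4.1 then gives
$$\|\Lambda_m\|=\tilde O(1).\tag{9}$$

Call a state *tame* if both of the following hold:

- Each component is a sum of $O(1)$ terms $\partial^jf$, with $j=O(1)$ and $|f(x)|\le\tilde O((1+|x|)^{O(1)})$.
- For every fixed $j$, we have $\int g^1\,\mathrm{He}_j\,\phi=\tilde O(p)$.

The four states above are tame. Derivatives of tame states are tame, because $\int(\partial g)\,\mathrm{He}_j\,\phi=\int g\,\mathrm{He}_{j+1}\,\phi$. Call a state *balanced* if $g^0+g^1=0$. Call it *pointlike* if it is a combination of $O(1)$ states $\partial^j\mathbf n$ with $j\ge1$, with coefficients $\tilde O(1)$.

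**Claim 6.2.** *Every tame state can be written as $\mathbf g=b_0\mathbf n+b_1\mathbf d+(x-\partial)\boldsymbol\psi$, with $b_0,b_1=\tilde O(1)$ and $\boldsymbol\psi$ tame. If $\mathbf g$ is balanced or pointlike, then so is $\boldsymbol\psi$, and $b_0=0$. For $\mathbf g=\mathbf t$ we have $b_1=1$.*

*Proof.* Take
$$b_0=\int(g^0+g^1)\,\phi,\qquad b_1=\frac{\int g^1\phi-b_0\,a_0(\tau)}{\phi(\tau)}.$$
Both components of $\mathbf g-b_0\mathbf n-b_1\mathbf d$ then have Gaussian mean zero. The identity
$$\partial^jf=\partial^{j-1}(xf)-(j-1)\,\partial^{j-2}f-(x-\partial)\,\partial^{j-1}f$$
reduces the problem to a function $f$ of polynomial growth and Gaussian mean zero. For such $f$, the function $\psi(x)=\phi(x)^{-1}\int_x^\infty f\phi$ solves $(x-\partial)\psi=f$ and has polynomial growth.

The second tameness condition follows from
$$\int\big((x-\partial)\psi\big)\,\mathrm{He}_{j+1}\,\phi=(j+1)\int\psi\,\mathrm{He}_j\,\phi.$$
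Tempered solutions are unique, so balance is preserved. The pointlike case follows by induction from
$$\partial^{j+1}\mathbf n=\tau\,\partial^j\mathbf n-(j-1)\,\partial^{j-1}\mathbf n-(x-\partial)\,\partial^j\mathbf n\qquad(j\ge1).\qquad∎$$

**The expansion.** Start with tame states on a bounded set $E_0$, at cost zero. Fix a large $J$, and then a much larger $M'$. As long as a term has cost below $J$ and some pair $e$ is in a state other than $\mathbf n$ and $\mathbf d$, do the following:

1. Split the state of $e$ by Claim 6.2.
2. Rewrite the term containing $(x-\partial)\boldsymbol\psi$ by Lemma 3.2, at order $M'$.
3. In the term indexed by $\alpha$, put $e$ in state $\boldsymbol\psi$, apply $\partial_\alpha$ to the states, and increase the cost by $|\alpha|-1$.

Every branch stops after $O(1)$ steps. A pair outside $E_0$ that leaves the state $\mathbf n$ stays pointlike from then on.

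Only 2-connected $e+\alpha$ contribute. So a term of cost $j$ has coefficient $\tilde O(d^{-j/2})$. It involves at most $2j$ pairs outside $E_0$, and $u\le j$ vertices outside $E_0$. Its pairs outside $E_0$ contain a forest with $u$ edges that attaches these vertices to $E_0$. A given set of pairs arises in only $O(1)$ branches.

There are $O(n^u)$ choices for the new vertices, and the forest lies in $\mathcal M$ with probability at most $(2p)^u$. The relevant weighted sum of squared coefficients is therefore
$$\tilde O\big(d^{-j}(np)^u\big)=\tilde O(\eta^{2j}).\tag{10}$$

Group the terms of cost at least $J$ by their states on $E_0$. There are $O(1)$ groups. By tameness, each is a sum of $O(1)$ expressions $\sum_\alpha c_\alpha\mathbb E[\partial_\alpha F']$, where $F'$ is admissible and $\|F'\|_2=\tilde O(\|F\|_\infty)$. By Proposition 4.1 and (10), these terms sum to $\tilde O(\eta^J\|F\|_\infty)$.

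Lemma 3.2 was used $O(n^J)$ times. To bound one of its remainders, add to $E_0$ all pairs not in state $\mathbf n$ and apply the same count. This gives $\tilde O(\sqrt d\,\eta^{M'}\|F\|_\infty)$. Hence all these errors are smaller than any given power of $n$ once $J$ and $M'$ are large. Every remaining term uses only $\mathbf n$ and $\mathbf d$, so it is a multiple of some $\Lambda_S$.

**Putting everything together.** First place $\mathbf t$ on $E_0$. The states on $E_0$ stay balanced, so only sets $S\supseteq E_0$ occur. The only term of cost zero is $\gamma^{|E_0|}\Lambda_{E_0}$. Thus, for any $A'$,
$$T_{E_0}=\Lambda_{E_0}+\sum_{S\supseteq E_0}b_{E_0,S}\,\Lambda_S+O(n^{-A'}).$$
Consider the coefficients with $|S\setminus E_0|=r$. They contain a factor $\gamma^r$ with $r\ge u$. By (10), they have norm $\tilde O(\eta^{\max\{1,r/2\}})$. Each $S$ has $O(1)$ subsets, so Cauchy–Schwarz gives, again for any $A'$,
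$$\|T_m-\Lambda_m\|\le\sum_{r=0}^{2J}\tilde O\big(\eta^{\max\{1,r/2\}}\big)\|\Lambda_{m+r}\|+O(n^{-A'}).\tag{11}$$
Together with (9), this proves (i).

Under the hypothesis of (ii), downward induction in (11) gives $\|\Lambda_m\|=\tilde O(\eta^{(M-m)_+/2})$. Now place $\mathbf m$ on $E_0$. By (10), the terms with $r$ pairs outside $E_0$ contribute $\tilde O(\eta^{r/2}\,\eta^{(M-|E_0|-r)_+/2})$. This proves (ii). ∎

## 7 Application 1: Generating the Graph without Its Geometry

### 7.1 An Explicit Polynomial

Fix a pair $e$, and let $\mathcal R$ be the set of earlier pairs. Write $q_e$ for the conditional expectation in Theorem 2.1, and put $N=B-I$. Solving the normal equations by a Neumann series leads to
$$s_e=\sum_{r=1}^{r_0}(-1)^{r-1}\sum_{S_1,\dots,S_r}N_{\{e\},S_1}N_{S_1,S_2}\cdots N_{S_{r-1},S_r}\,W_{S_r},\tag{12}$$
where $S_i\subseteq\mathcal R$ and $1\le|S_i|\le D$. By Theorem 2.1 and Lemma 5.4, $\|q_e-s_e\|_2=O(n^{-A-1})$ for large constants $D$ and $r_0$.

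By (5), the sum (12) runs over *chains*. A chain consists of sets $S_0=\{e\},S_1,\dots,S_r$ together with a partition of each $S_{i-1}\sqcup S_i$. The blocks are 2-connected and meet both sides, and at each step at least one block is nontrivial.

The union $\Gamma$ of the $S_i$ is connected. Put $\Omega=S_r\cup\{e\}$. A pair in $\Omega$ lies in at least one of the sets $S_{i-1}\triangle S_i$, and every other pair of $\Gamma$ lies in at least two. Hence the powers of $p$ in Lemma 5.3 satisfy
$$\prod_\beta p^{\mathsf e(\beta)-|\beta|/2}\le p^{\mathsf e(\Gamma)-\mathsf e(\Omega)/2}.\tag{13}$$

**Lemma 7.1 (Counting vertices).** *For a chain, choose $Y$ and $\Omega$ in one of three ways:*

*(i) $Y=\{e\}$ and $\Omega=S_r\cup\{e\}$;*

*(ii) $Y$ is a nontrivial block and $\Omega=S_r\cup\{e\}$;*

*(iii) $\emptyset\ne Y\subseteq S_r$ and $\Omega=(S_r\setminus Y)\cup\{e\}$.*

*Then, summing over the nontrivial blocks and omitting $Y$ in case (ii),*
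$$\big(\mathsf v(\Gamma)-\mathsf v(Y)\big)+\big(\mathsf v(\Gamma)-\mathsf v(\Omega)\big)\le\sum_\beta c(\beta).$$

*Proof.* Follow each pair through the trivial blocks. A pair on the left side of a nontrivial block leads to an earlier nontrivial block, which we call a parent, or to the start $e$. A pair on the right side leads to a later nontrivial block or to $S_r$. Only the first block leads to the start.

Form a list as follows. Put $Y$ first, then its ancestors in reverse chronological order, then the other nontrivial blocks in chronological order, and finally $\Omega$. In case (i) there are no ancestors and the start is assigned to $Y$. In the other cases the start is assigned to $\Omega$.

Every pair of an interior block $\beta$ now leads to an earlier or a later member of the list, and both kinds occur. Indeed, an ancestor has a right pair that leads earlier, and its left pairs lead later. For any other block, the left pairs lead earlier and the right pairs lead later.

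Since $\beta$ is 2-connected, at least two of its vertices appear both earlier and later. All its other vertices appear earlier or later. So at most $\mathsf v(\beta)-2$ first or last appearances of vertices take place at $\beta$.

Every vertex outside $Y$ first appears in an interior block, and every vertex outside $\Omega$ last appears in one. Summing over the blocks proves the lemma. ∎

**Lemma 7.2.** *For every fixed integer $h\ge1$, we have $\mathbb E[s_e^{2h}]=\tilde O(p^h\eta^{2h})$.*

*Proof.* By (5), the moment is a sum over $2h$ chains and a partition of their final sets. Fix the isomorphism type of such a term. Let $V$ and $E$ be its total numbers of vertices and of distinct pairs. Let $c\ge2h$ be the sum of $c(\beta)$ over all its blocks.

By Lemma 5.3 and (13), each chain contributes $p^{1/2}$ for the pair $e$, and every other distinct pair contributes at least one factor $p$. The term is therefore $\tilde O(p^{h+E-1}d^{-c/2})$. By (2), $E-1\ge V-2$.

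Next we show that $2(V-2)\le c$. Sum Lemma 7.1(i) over the chains. This counts each vertex outside $e$ at least twice, unless the vertex lies in only one chain and belongs to its final set. Such a vertex is counted once, and it lies in a block $\beta$ of the final partition. That block has at least two vertices shared between different chains, so it contains at most $c(\beta)$ vertices of this kind.

There are $O(n^{V-2})$ terms of the given type. Their sum is $\tilde O(p^h(np)^{c/2}d^{-c/2})=\tilde O(p^h\eta^{2h})$. ∎

### 7.2 Proving Theorem 1.3

Let $[s_e]$ be $s_e$ truncated to $\pm\sigma n^{-\varepsilon/4}$. By Lemma 7.2, $\|s_e-[s_e]\|_2=n^{-\omega(1)}$.

Let $G^*$ be the graph generated with the probabilities $\pi_e=p+\sigma[s_e]$. For large $n$ we have $\pi_e(1-\pi_e)\ge\sigma^2/2$. The chain rule and the inequality $\mathrm{KL}\le\chi^2$ give
$$\mathrm{KL}(G\,\|\,G^*)\le2\sum_e\|q_e-[s_e]\|_2^2=O(n^{-2A}).\tag{14}$$
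Pinsker's inequality finishes the proof. ∎

## 8 Application 2: Testing between Any Two Geometries

Tildes refer to the second model, and $d$ now denotes the smaller of the two dimensions. For $G(n,p)$ we have $B=I$ and $q_e=s_e=0$, so the estimates used below hold trivially.

Let $\mu(U)=\sum_\pi\prod_{H\in\pi}(\tilde w(H)-w(H))$, where $\pi$ runs over the partitions of $U$. The definition of the Wick products gives
$$W_S=\sum_{U\subseteq S}\mu(U)\,\tilde W_{S\setminus U}.\tag{15}$$

### 8.1 The Information-Theoretic Lower Bound

Take $D$ and $r_0$ as in Section 7 with $A=1$, and let $L\ge2D$. We may assume that $\Delta\le1$.

**Lemma 8.1.** *As polynomials evaluated on $\tilde G$, we have $\tilde{\mathbb E}[(s_e-\tilde s_e)^2]=O(\Delta^2/n^2)$.*

*Proof.* For nonempty $U$ we have $\mu(U)=O(\Delta\,n^{-\mathsf v(U)/2})$. We first show that every nontrivial block $\beta$ satisfies the analogous bound
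$$|w(\beta)-\tilde w(\beta)|=O\Big(p^{\mathsf e(\beta)-|\beta|/2}\cdot\Delta\,\big(n^{\mathsf v(\beta)}p^{\mathsf e(\beta)}\big)^{-1/2}\Big).\tag{16}$$

Use the polynomial from the proof of Lemma 5.3 and change one factor at a time. The changed factor belongs to a set $H$ and is at most $\Delta\,p^{|H|/2}n^{-\mathsf v(H)/2}$. By Lemma 5.3 and (7), the product of the other factors is
$$O\big(p^{\mathsf e(\beta)-|H|}\,(np)^{-(\mathsf v(\beta)-\mathsf v(H))/2}\big).$$
The logarithms disappear when $d$ is replaced by $np$. Inequality (2) now gives (16).

Expand $s_e-\tilde s_e$ in the basis $\tilde W_R$, using (15) and telescoping the weights of the chains. Each term is a chain with one marked object $Y$. Either $Y$ is a block carrying the difference (16), or $Y\subseteq S_r$ carries $\mu(Y)$. These are cases (ii) and (iii) of Lemma 7.1, with $\Omega=R\cup\{e\}$.

For a given $R$, there are $O(n^{\mathsf v(\Gamma)-\mathsf v(\Omega)})$ terms of each isomorphism type. By (13), they contribute at most
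$$O\big(\Delta\,n^{-\mathsf v(\Omega)/2}\big)\cdot n^{x/2}p^{y/2}\prod_{\beta\text{ unmarked, nontrivial}}\tilde O\big(d^{-c(\beta)/2}\big),$$
where
$$x=2\mathsf v(\Gamma)-\mathsf v(Y)-\mathsf v(\Omega),\qquad y=2\mathsf e(\Gamma)-\mathsf e(Y)-\mathsf e(\Omega).$$
By (2), $y\ge x$. By Lemma 7.1, $x\le\sum c(\beta)$. Each unmarked block thus contributes a factor $\tilde O(\eta^{c(\beta)})\le1$.

The coefficient of $\tilde W_R$ is therefore $O(\Delta\,n^{-\mathsf v(\Omega)/2})$. There are $O(n^{\mathsf v(\Omega)-2})$ sets $R$ of each type. Lemma 5.4 completes the proof. ∎

Compare $\tilde G$ with the graph $G^*$ built from the *first* model. Truncation is 1-Lipschitz, so as in (14),
$$\mathrm{KL}(\tilde G\,\|\,G^*)\le4\sum_e\tilde{\mathbb E}\big[(\tilde q_e-[\tilde s_e])^2+(\tilde s_e-s_e)^2\big]=O(n^{-2}+\Delta^2).$$
With (14) and Pinsker's inequality, this gives $\mathrm{TV}(G,\tilde G)=O(\Delta+1/n)$.

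### 8.2 The Test

Suppose that $\Delta\to\infty$. Put $m_j=\max_{|H|\le j}n^{\mathsf v(H)/2}|\mu(H)|$, so that $m_0=1$. Inverting the definition of $\mu$ shows that $\Delta=O(m_L^L)$. Hence we can choose $j\le L$, depending on $n$, with $m_j/m_{j-1}\to\infty$.

Let $H$ attain $m_j$. Let $f$ be the sum of $W_S$ over the $\Theta(n^{\mathsf v(H)})$ copies $S$ of $H$. Under the first model, $f$ has mean zero and variance $O(n^{\mathsf v(H)})$ by Lemma 5.4.

Under the second model, (15) gives $|\tilde{\mathbb E}f|=\Theta(n^{\mathsf v(H)/2}m_j)$. For $R\ne\emptyset$, the coefficient of $\tilde W_R$ in $f$ is $\sum_{S\supseteq R}\mu(S\setminus R)$. We have $\sum_{|U|<j}\mu(U)^2=O(m_{j-1}^2)$. By Cauchy–Schwarz, the squared coefficient is at most $O(m_{j-1}^2)$ times the number of copies containing $R$.

So the variance under the second model is $O(n^{\mathsf v(H)}m_{j-1}^2)$. Chebyshev's inequality completes the proof of Theorem 1.1. ∎

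## 9 Application 3: Tight Thresholds

We evaluate $\Delta$ using Proposition 5.1, taking $L$ large enough to include the patterns named below. The noise multiplies the cumulants $\kappa(\beta)$ by $1+O(d^{-2})$. This is absorbed in all error terms.

### 9.1 Which Families Matter

Let $t_\ell=\sum_{i\in\mathbb Z}\hat k(i)^\ell$, so that $t_2=1$. The cumulant of a cycle equals its moment. Thus $\kappa(C_\ell)=t_\ell\,d^{1-\ell/2}$ on $\mathbb T^d$, and $\kappa(C_\ell)=d^{1-\ell/2}$ on $\mathbb S^{d-1}$.

Put $z=\Phi^{-1}(1-p)$, and let $\kappa_j$ be the $j$-th cumulant of $X_e$. Proposition 5.1 for a single pair gives
$$\tau=z+\kappa_3\mathrm{He}_2(z)/6+\tilde O(1/d).\tag{17}$$

Let $H$ be 2-connected with $v\ge3$ vertices. A linking family has cost $j\ge v-2$. Since $|H|\ge v$, its contribution to $n^{v/2}w(H)$ is
$$\tilde O\big((np)^{v/2}d^{-j/2}\big)\le\tilde O(np\,\eta^j).\tag{18}$$
This is $o(1)$ if $j\ge v$. Changing $\tau$ by $\tilde O(1/d)$ also changes each contribution by $o(1)$. By (3), the family consisting of one cycle $C_\ell$ contributes $\Theta(\lambda^{\ell/2})\,\kappa(C_\ell)$.

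For the $L_q$ model, $t_3>0$ by the correlation lemma of [1]. That lemma states that the centered $q$-th powers of the three distances in a random triangle on the circle have a product of negative mean. So (18) gives $\Delta=\Theta(\sqrt{\lambda^3/d})$ against $G(n,p)$, as claimed in Section 1.1.

Call a model *antipodal* if it is spherical or if $k(x+1/2)=-k(x)$. In such a model, $\kappa(\beta)=0$ whenever $\beta$ has a vertex of odd degree. In particular $\kappa_3=0$.

A 2-connected $\beta$ with $|\beta|=\mathsf v(\beta)$ is a cycle. If $|\beta|=\mathsf v(\beta)+1$, it has a vertex of degree three. If $|\beta|\ge\mathsf v(\beta)+2$, every family containing it has $j\ge v$ by (7). Hence, up to $o(1)$, *in antipodal models only families of cycles matter, and we may take $\tau=z$.*

### 9.2 Proving Theorem 1.2

**Part (a).** Both models are antipodal, and both have $\kappa(C_\ell)=(2d)^{1-\ell/2}$ for all $\ell$. So $\Delta=o(1)$, and Theorem 1.1 gives the first statement.

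For the second statement, fix $p$. Proposition 5.1 involves boundedly many vertices, so we may apply it with $\lceil\sqrt d\rceil$ in place of $n$. We have $\kappa_4=-3/(2d)$ on the torus and $\kappa_4=-3/(d+1)$ on the sphere. In both models, $\tau=z+\kappa_4\mathrm{He}_3(z)/24+\tilde O(d^{-2})$.

Put $b=(2d)^{-1/2}$. On a triangle, the multigraphs of cost at most three with nonzero cumulant have multiplicities $(1,1,1)$, $(4,0,0)$ or $(3,1,1)$, up to order. Their cumulants are $b$, $\kappa_4$ and $b\kappa_4$. The last value follows from $\mathbb E[X_{13}X_{23}\mid\text{positions of }1,2]=bX_{12}$.

Up to $\tilde O(d^{-2})$, the part of $\sigma^3w(C_3)$ that depends on the model is therefore
$$\frac{b\,\kappa_4\,\phi(z)^3}{8}\big(-z\,\mathrm{He}_3(z)+\mathrm{He}_4(z)+4\,\mathrm{He}_2(z)\big)=\frac{b\,\kappa_4\,\phi(z)^3}{8}(z^2-1).$$
Since $z\ne\pm1$, the expected signed triangle counts differ by $\Theta(n^3d^{-3/2})$.

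Triangles sharing at most one vertex are independent. Two triangles sharing an edge have covariance at most $O(w(C_4))=O(1/d)$. Both variances are thus $O(n^3+n^4/d)$, which is $o(n^6/d^3)$ for $d\ll n$. Chebyshev's inequality finishes the proof.

**Part (b).** Suppose that $d\gg\lambda^2$, and compare with $\mathbb S^{m-1}$ for $m=\lceil d/t_3^2\rceil$. The bound (18) is then $\tilde O(d^{v/4-j/2})$, so only $(v,j)=(3,1)$ and $(4,2)$ matter.

The first case is a single triangle. By (17) and the choice of $m$, its contributions to the two models differ by $\tilde O((np)^{3/2}/d)=o(1)$. The second case is a four-cycle, or two triangles sharing an edge. Both contribute $O(\lambda^2/d)$, because $a_2(\tau)/\sigma=O(1)$ by (3). Hence $\Delta=o(1)$.

Now suppose that $d\ll\lambda^2$, and let $m$ be arbitrary. Cauchy–Schwarz gives $t_4\ge t_3^2$. Equality would force all nonzero Fourier coefficients of $k$ to be equal, making $k$ a trigonometric polynomial. The $L_q$ kernel has a corner at $1/2$, so $t_4>t_3^2$.

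Consequently, for $\ell=3$ or $\ell=4$, the two values of $\kappa(C_\ell)$ differ by $\Theta(\min\{d,m\}^{1-\ell/2})$. By (17) and (18), $\Delta$ is at least a constant multiple of $\min\{\sqrt{\lambda^3/d},\ \lambda^2/d\}$, which tends to infinity.

**Part (c).** The map $(b_1,\dots,b_{\ell-1})\mapsto(\sum_ib_i^j)_{2\le j\le\ell}$ has a nonsingular Jacobian at distinct positive $b_i$, by the Vandermonde determinant. Use the $b_i$ as the Fourier coefficients at the frequencies $\pm(2i-1)$. The inverse function theorem gives two antipodal kernels with the same $t_2=1,t_3,\dots,t_{\ell-1}$ and different $t_\ell$.

Families of cycles shorter than $\ell$ contribute equally to both models. Every other family of cycles has cost at least $\ell-2$, with equality only for $C_\ell$ alone. By (18),
$$\Delta=\Theta(\lambda^{\ell/2}d^{1-\ell/2})+o(1),$$
which gives the threshold $\lambda^{\ell/(\ell-2)}$.

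Finally, fix $p$ and any two kernels. By Proposition 5.1 and (17), a pattern $H$ with $v\ge3$ vertices satisfies
$$w(H)-\tilde w(H)=x_H\,d^{1-v/2}+y_H\,d^{(1-v)/2}+\tilde O(d^{-v/2})$$
for constants $x_H$ and $y_H$. If all these constants vanish, then $\Delta=o(1)$ throughout (1).

Otherwise, let $\rho$ be the largest of the numbers $v/(v-2)$ with $x_H\ne0$ and $v/(v-1)$ with $y_H\ne0$. Then $\Delta\to0$ for $d\gg n^\rho$, and $\Delta\to\infty$ for $d\ll n^\rho$. The exponent has the form $\ell/(\ell-2)$, with $\ell=v$ or $\ell=2v$. ∎

## A Deferred Proofs

*Proof of Lemma 3.2.* Let $V$ be a bounded set of vertices. On the torus, a *$V$-function* is a bounded function of the angles $(\theta_{ui})_{u\in V}$ for one index $i$. On the sphere, it is a polynomial in the inner products $\rho_{uv}=\langle x_u,x_v\rangle$ with $u,v\in V$, of bounded degree and with bounded coefficients. We claim that every $V$-function $g$ satisfies
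$$\mathbb E[gF]=\mathbb E[g]\,\mathbb E[F]+d^{-1/2}\sum_{f:\ f\cap V\ne\emptyset}\mathbb E[g_f\,\partial_fF],\tag{19}$$
where $g_f$ is a $(V\cup f)$-function. On the torus, $g_f$ has the same index $i$.

*The torus.* Averaging out one variable at a time gives $g-\mathbb Eg=\sum_{u\in V}g_u$, where $g_u$ has mean zero in $\theta_{ui}$. So $g_u$ has a bounded periodic antiderivative in $\theta_{ui}$. Integrating by parts and using (4) gives (19).

*The sphere.* Let $g=\rho_{uv}g'$ be a monomial. As a function of $x_u$, the inner product $\rho_{uv}$ is an eigenfunction of the Laplacian with eigenvalue $-(d-1)$. The gradients of $\rho_{uv}$ and $\rho_{uw}$ in $x_u$ have inner product $\rho_{vw}-\rho_{uv}\rho_{uw}$, where $\rho_{vv}=1$. Integration by parts gives
$$\mathbb E[gF]=\frac{\mathbb E[g''F]}{d-1}+\frac{\sqrt{(1-\delta^2)d}}{d-1}\sum_{w\ne u}\mathbb E\big[g'(\rho_{vw}-\rho_{uv}\rho_{uw})\,\partial_{uw}F\big],$$
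where $g''=\sum_w(\rho_{vw}-\rho_{uv}\rho_{uw})\,\partial g'/\partial\rho_{uw}$. This is a $V$-function of degree at most $\deg g$. Repeat the step on its nonconstant monomials. The resulting series converges geometrically and gives (19). The constant term is identified by taking $F=1$.

*Iterating.* Before smoothing, $X_e/\sqrt d$ is an $e$-function on the sphere, and an average of $d$ such functions on the torus. The noise contributes $\delta\,\mathbb E[Z_eF]=\delta^2\,\mathbb E[\partial_eF]$. Applying (19) $M$ times therefore gives
$$\mathbb E[X_eF]=\sum_{|\alpha|<M}b_\alpha\,\mathbb E[\partial_\alpha F]+\sum_{|\alpha|=M}\mathbb E[R_\alpha\,\partial_\alpha F].$$
Here $b_\alpha=O(d^{(1-|\alpha|)/2})$ and $R_\alpha=O(d^{(1-M)/2})$, and $R_\alpha$ vanishes unless $e+\alpha$ is connected.

Take $F=e^{i\langle\xi,x\rangle}$, divide by $\mathbb E[F]$, and compare Taylor coefficients at $\xi=0$. This gives $b_\alpha=\kappa(e+\alpha)/\alpha!$, which also proves the bound on the cumulants. Since $X$ has mean zero and identity covariance, the terms with $|\alpha|\le1$ sum to $\mathbb E[\partial_eF]$.

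It remains to write $R$ as a sum of partial arrays. On the torus, split the average over $i$ into two halves. On the sphere, the entries of $R$ have degree at most $M+1$ in the $\rho_{uv}$. Split the indices into $2(M+1)$ nearly equal groups, and write each $\rho_{uv}$ as the sum of its contributions from these groups. Each contribution is at most $1$ in absolute value. After expanding, every monomial involves at most half of the groups. Collecting the monomials by the groups they involve gives $O(1)$ partial arrays. ∎
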